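\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\GE}{\Gamma_{\mathrm E}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\smu}{\sqrt{\mu}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
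\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Nl}{\mathcal{N}_{\mathrm{loc}}}
\newcommand{\Nf}{\mathcal{N}_{\mathrm{far}}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\step}[1]{\medskip\noindent\underline{{\it #1}}}

\begin{document}

\title[The piston in an infinite Boltzmann gas]{The piston in an infinite Boltzmann gas:\\ global existence and the exact law of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an infinite plate, free or attached to a spring, that moves in its normal direction through a hard-sphere gas. The gas fills both half-spaces and is diffusely reflected by the plate. Computations of Tsuji and Aoki for the BGK model suggest that the displacement of such a pendulum decays like $t^{-3/2}$. We prove global existence and uniqueness for the coupled Boltzmann--Newton system near equilibrium and determine the decay. For generic small data the displacement of the pendulum, and the velocity of the free plate, are asymptotic to an explicit multiple of $t^{-5/4}$. If the pendulum is released from a position $X_0$ in a gas at rest, this coefficient vanishes. The displacement then follows the law $t^{-3/2}$ for $1\ll t\ll X_0^{-4}$, later changes sign, and is finally asymptotic to a nonzero multiple of $t^{-21/16}$. The proof combines a local decay theorem for the linearized gas--plate system, a reduction of the moving boundary to a fixed one that uses no derivative of the solution, and pointwise estimates of the nonlinear waves.
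\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A body moving through a rarefied gas gives momentum to the molecules that strike it, and the disturbance it creates acts back on it at later times. In a container this memory is lost exponentially fast. In an infinite gas it is not, and the rate at which the body comes to rest becomes a question about the long-time dynamics of the whole gas.

We consider the simplest instance, an infinite plate of mass $m>0$ per unit area, with position $X(t)$ and velocity $V(t)$. The gas on both sides obeys the hard-sphere Boltzmann equation
\begin{equation}\label{BE}
\pa_tF+v_1\pa_xF=Q(F,F),\qquad t>0,\quad x\in\R\setminus\{X(t)\},\quad v\in\R^3,
\end{equation}
where
\[
Q(F,F)(v)=\int_{\R^3}\int_{\mathbb S^2}|(v-u)\cdot\omega|\,[F(u')F(v')-F(u)F(v)]\,d\omega\,du,
\]
$v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. At infinity $F$ tends to $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. Both faces of the plate reflect diffusely. With $\mu_V(v)=\mu(v_1-V,v_2,v_3)$, this means
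\begin{equation}\label{BC}
F(t,X\pm0,v)=\sqrt{2\pi}\,\mu_V(v)\int_{\pm(u_1-V)<0}|u_1-V|\,F(t,X\pm0,u)\,du\qquad\text{for }\pm(v_1-V)>0.
\end{equation}
The plate moves under the gas pressure and a spring of stiffness $\kappa\ge0$:
\begin{equation}\label{ODE}
\dot X=V,\qquad m\dot V=-\kappa X+P_--P_+,\qquad P_\pm=\int_{\R^3}(v_1-V)^2F(t,X\pm0,v)\,dv.
\end{equation}
The initial data are denoted by $(F_0,X_0,V_0)$. The case $\kappa>0$, $F_0=\mu$, $V_0=0$ will be called the \emph{released pendulum}.

We recall what is known about this and related problems.

\begin{itemize}
\item {\it Collisionless gas.} Caprino, Marchioro and Pulvirenti \cite{CMP} showed that recollisions make the approach of a body to its final velocity algebraic. The pendulum is treated in \cite{CCM}, and diffuse and more general reflection laws in \cite{ACMP,CS}.

\medskip
\item {\it Collisional gas.} Tsuji and Aoki \cite{TA13,TA14} computed the released pendulum for the BGK model and found numerically that $|X(t)|$ decays like $t^{-3/2}$. The first global theory of a Boltzmann piston is due to Chang, Duan and Liu \cite{CDL}. There the gas occupies a bounded interval on one side of the piston, the other side is a prescribed reservoir, and small solutions decay exponentially. The piston in an infinite gas is proposed in \cite{CDL} as a further problem.

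\medskip
\item {\it Viscous fluids.} A free point mass has velocity of order $t^{-1/2}$ in a Burgers fluid \cite{VZ}, and of order $t^{-3/2}$ in a barotropic Navier--Stokes fluid, as proved by Koike \cite{Ko1,Ko2}. Koike's work was motivated by \cite{TA13,TA14}, and \cite{Ko1} raises the problem of treating the Boltzmann equation itself.

\medskip
\item {\it Unbounded domains without a moving body.} On the whole line, the pointwise behavior of Boltzmann waves was obtained by Liu and Yu \cite{LY04}; see \cite{CWW} for a recent expansion, and \cite{LY07} for an initial-boundary value problem. For a gas at rest bounded by a fixed diffuse wall, Chen, Chen and Duan \cite{CCD} constructed global solutions in $\R^2\times\R_+$. Their proof relies on diffusion in the two tangential directions, which planar solutions do not have.
\end{itemize}

The purpose of this paper is to solve \eqref{BE}--\eqref{ODE} globally for small data and to find the exact decay of the plate. The results are stated in Theorems \ref{thm1} and \ref{thm2}:
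\begin{itemize}
\item There is a unique global solution, and $\kappa|X|+|V|=O(t^{-5/4})$.
\item This rate is attained for generic data. The coefficient is an explicit function of conserved quantities.
\item For the released pendulum the law $t^{-3/2}$ of Tsuji and Aoki holds, with an explicit constant, on a long range of times. It is not the final law, which is $t^{-21/16}$.
\end{itemize}
To our knowledge, neither global existence nor any decay rate was known for this system. The two slower rates are caused by the heat that the sound waves leave behind, an effect which is absent from linear and from barotropic models.

The paper is organized as follows. Section \ref{sec2} states the results and explains the method. Section \ref{sec3} describes the long waves of the gas without the plate. Section \ref{sec4} proves local $L^2$ decay for the linearized coupled system. Section \ref{sec5} contains the $L^\infty$ estimates, and Section \ref{sec6} the pointwise estimates of the nonlinear waves. Global existence is proved in Section \ref{sec7} and the asymptotic laws in Section \ref{sec8}. Local existence and uniqueness are proved in the Appendix.

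\section{Main results}\label{sec2}
Throughout, functions of $v$ are taken invariant under $(v_2,v_3)\mapsto(-v_2,-v_3)$, so that there is no flow along the plate. This symmetry is preserved by the equations. Setting $F=\mu+\smu f$ gives
\begin{equation}\label{feq}
\pa_tf+v_1\pa_xf+Lf=\Ga(f,f),
\end{equation}
where $L=\nu-K$ is the linearized collision operator and $\Ga$ is the symmetric bilinear operator with $\Ga(f,f)=\mu^{-1/2}Q(\smu f,\smu f)$. The boundary condition becomes
\begin{equation}\label{fbc}
f(t,X\pm0,v)=\sqrt{2\pi}\frac{\mu_V}{\smu}\,\ff_\pm(t)+r_\pm(V,v),\qquad
\ff_\pm=\int_{\pm(u_1-V)<0}|u_1-V|\smu\,f(t,X\pm0,u)\,du,
\end{equation}
for $\pm(v_1-V)>0$. Here $r_\pm$ is smooth in $V$, and $r_\pm=V(v_1\pm\sqrt{\pi/2})\smu+O(V^2\mu^{1/4})$. We write
\[
\lan g,g'\ran=\int gg'\,dv,\qquad |g|_*=\sup_v\lan v\ran^5|g(v)|,\qquad \CR g(v)=g(-v_1,v_2,v_3),\qquad\tau=1+t,
\]
with $\lan v\ran=(1+|v|^2)^{1/2}$. Suprema are essential suprema. A \emph{solution} has $V$ Lipschitz and $\sup_x|f|_*$ bounded on bounded time intervals, and satisfies \eqref{feq} along characteristics. The problem has the mirror symmetry $(x,v_1,X,V)\mapsto-(x,v_1,X,V)$. We usually argue on the right of the plate and obtain the left side by this symmetry.

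Let $c=\sqrt{5/3}$, $c_\pm=\pm c$ and $c_0=0$. The space $\ker L$ has the orthonormal basis
\[
e_\pm=\frac1{\sqrt2}\Big(\frac{|v|^2}{\sqrt{15}}\pm v_1\Big)\smu,\qquad e_0=\frac{|v|^2-5}{\sqrt{10}}\smu,\qquad\text{with }\lan v_1e_i,e_j\ran=c_j\de_{ij}.
\]
The component of $g$ orthogonal to $\ker L$ is $g^\perp$, and $g$ is called microscopic if $g=g^\perp$. Put
\[
\phi_j=L^{-1}[(v_1-c_j)e_j],\qquad D_j=\lan\phi_j,(v_1-c_j)e_j\ran>0.
\]
Then $D:=D_+=D_-$ is the diffusivity of sound and $D_0$ is the thermal diffusivity. Let $h(t,z)$ and $h_0(t,z)$ be the heat kernels with diffusivities $D$ and $D_0$. With $\beta=\sqrt2/3$, the solution of $\pa_t\Theta+\beta\pa_z\Theta^2=D\pa_z^2\Theta$ that starts from a point mass $M$ is
\[
\Theta_M(t,z)=\frac D\beta\,\frac{(e^{\beta M/D}-1)\,h(t,z)}{1+(e^{\beta M/D}-1)\int_z^\infty h(t,y)\,dy}.\qquad\text{We set}\quad E(M)=\int_\R\Theta_M(1,z)^2dz.
\]
Since $\Theta_{-M}(t,z)=-\Theta_M(t,-z)$ and $\Theta_M$ increases with $M$, the function $E$ is even and strictly increasing in $|M|$. Also $E(M)=(8\pi D)^{-1/2}M^2+O(M^4)$. With Euler's Gamma function $\GE$, let
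\[
\sk_\gamma=\frac{\gamma\,c^{\gamma-1}\,\GE(\frac{1-\gamma}2)}{6\sqrt\pi\,(4D_0)^{\gamma/2}},\qquad0<\gamma<1.
\]
Finally, the excess masses and the total momentum of the data are
\[
\fm_\pm=\iint_{\pm(x-X_0)>0}(F_0-\mu)\,dv\,dx,\qquad \mathfrak p=mV_0+\iint v_1(F_0-\mu)\,dv\,dx,
\]
and we define
\begin{equation}\label{Mpm}
M_\pm=\sqrt2\,c\,(\fm_\pm\mp X_0)\quad\text{if }\kappa>0,\qquad
M_\pm=\frac{c(\fm_++\fm_-)\pm\mathfrak p}{\sqrt2}\quad\text{if }\kappa=0.
\end{equation}
These will be the strengths of the two sound waves that leave the plate.

\begin{theorem}\label{thm1}
Let $m>0$ and $\kappa\ge0$. There are $\ve_0,\ve_1,C>0$ with the following property. If $F_0=\mu+\smu f_0\ge0$ and
\begin{equation}\label{data}
\ve:=\sup_x\lan x\ran^{12}|f_0(x)|_*+|X_0|+|V_0|\le\ve_0,\qquad\int_{\R^3}\TV_xf_0(\cdot,v)\,dv<\infty,
\end{equation}
then \eqref{BE}--\eqref{ODE} has a global solution with $F\ge0$. It is unique among solutions with $|f|_*+|X|+|V|\le\ve_1$, and
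\begin{equation}\label{decay}
\kappa|X(t)|+|V(t)|\le C\ve(1+t)^{-5/4},\qquad\sup_x|f(t,x)|_*\le C\ve(1+t)^{-1/2}.
\end{equation}
Moreover,
\begin{equation}\label{law}
\begin{aligned}
&\lim_{t\to\infty}t^{5/4}X(t)=\frac{\sk_{1/2}}\kappa\big[E(M_+)-E(M_-)\big],\qquad\lim_{t\to\infty}t^{5/4}V(t)=0&&\text{if }\kappa>0,\\
&\lim_{t\to\infty}t^{5/4}V(t)=\frac{\sk_{1/2}}{2c}\big[E(M_+)-E(M_-)\big]&&\text{if }\kappa=0.
\end{aligned}
\end{equation}
The coefficient $E(M_+)-E(M_-)$ is nonzero exactly when $|M_+|\ne|M_-|$.
\end{theorem}

Here $\TV$ is the total variation. It need not be small, and no compatibility condition is imposed at the plate. For the released pendulum $M_+=-M_-$, so the limit in \eqref{law} is zero. This is the case computed in \cite{TA14}, and it is settled by the second theorem.

\begin{theorem}\label{thm2}
Let $\kappa>0$, $F_0=\mu$, $V_0=0$ and $0<|X_0|\le\ve_0$.

{\rm(i)} There is a function $\mathfrak o(t)$, independent of $X_0$ and tending to $0$ as $t\to\infty$, such that
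\begin{equation}\label{window}
\Big|\frac{t^{3/2}X(t)}{X_0}-\frac2{3\kappa}\sqrt{\frac{D_0}\pi}\,\Big|\le\mathfrak o(t)+C|X_0|^{1/3}+C|X_0|\,t^{1/4},\qquad t\ge1.
\end{equation}

{\rm(ii)} The following limit exists and satisfies
\begin{equation}\label{final}
\lim_{t\to\infty}t^{21/16}X(t)=-\frac{8c^{13/4}\,|\GE(-\frac18)|\,\sk_{1/2}\,\sk_{5/8}}{\pi\kappa\,(8D)^{9/8}}\,X_0^3+O(X_0^4).
\end{equation}
\end{theorem}

\begin{remark}
For small $X_0$, the displacement has the sign of $X_0$ when $1\ll t\ll X_0^{-4}$, and the opposite sign in the end. So the pendulum crosses its rest position again, long after its oscillations have died out. The terms $X_0t^{-3/2}$ and $X_0^3t^{-21/16}$ become comparable only at $t\sim|X_0|^{-32/3}$, which suggests why computations show the former. We do not prove that the crossing occurs at that time.
\end{remark}

\subsection{Key points and strategies}
\

\medskip
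\noindent$\bullet$ \textit{The wake of the sound waves.}

The exponents have the following heuristic origin. On each side a sound wave leaves the plate, with energy $E(M)s^{-1/2}$ at time $s$. The energy it loses stays behind as a temperature profile of size $x^{-3/2}$. This heat diffuses back to the plate, which absorbs a flux of size $t^{-5/4}$. The cooled gas contracts and the pressure on that face drops. If $M_+=-M_-$, the two pressure drops cancel. However, each of them is radiated as a tail $|x\mp cs|^{-5/4}$ behind the sound wave. The tail changes the energy of the wave by a term of size $M^3s^{-5/8}$, which is odd in $M$. An energy $s^{-\gamma}$ produces a heat flux $t^{-1-\gamma/2}$, and $\gamma=5/8$ gives $21/16$.

\medskip
\noindent$\bullet$ \textit{Local decay without a Green's function for the half-line.}

Away from the plate we extend the solution oddly and use only the free evolution, which then decays locally like $t^{-3/2}$. For the coupled system we prove only a uniform resolvent bound. A commutator identity transfers the rate $t^{-3/2}$ from the free problem to the coupled one. The limiting response is determined by conservation laws, so no Knudsen layer has to be constructed.

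\medskip
\noindent$\bullet$ \textit{Freezing the plate.}

Flattening the boundary produces the term $V\pa_xf$, which is not a small perturbation for discontinuous $f$. We multiply the equation by $v_1/(v_1-V)$, after removing a thin layer of grazing velocities. The error then becomes a time derivative, and a mollification in time makes it small. Velocity averaging recovers $f$ from its mollification. The variation of $f$ is used only in the local theory.

\medskip
\noindent$\bullet$ \textit{Two cancellations in the nonlinear term.}

The square of the thermal mode carries no flux, see \eqref{coef}. The square of the outgoing sound wave acts on the other waves more weakly than its size indicates. For viscous conservation laws this second effect is due to Liu and Zeng \cite{LZ}. We obtain it from the local $L^2$ identity, which needs no regularity.

\section{Long waves of the free gas}\label{sec3}
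We use the following standard facts for hard spheres; see \cite{Gl,Uk} for the first two and \cite{EP,Uk,LY04} for the third.

\smallskip
\noindent{\bf(F1)} $\nu\sim\lan v\ran$ and $\lan Lg,g\ran\gtrsim\|\nu^{1/2}g^\perp\|_{L^2_v}^2$ for real $g$. The operator $K$ is bounded on $L^1_v$ and $L^2_v$, and $|\lan v\ran Kg|_*\ls|g|_*$. Its kernel is continuous off the diagonal and is $O(|v-u|^{-1}e^{-|v-u|^2/10})$. By truncating the kernel, $K$ is therefore a limit, in the operator norm of $|\cdot|_*$, of finite sums $\sum_l\lan\cdot,\psi_l\ran\tilde\psi_l$ with $\psi_l,\tilde\psi_l\in C_c^\infty$.

\smallskip
\noindent{\bf(F2)} $\Ga(g,g')$ is microscopic, $|\nu^{-1}\Ga(g,g')|_*\ls|g|_*|g'|_*$, and $\|\Ga(g,g')\|_{L^1_v}\ls|g|_*\|\nu g'\|_{L^1_v}$.

\smallskip
\noindent{\bf(F3)} For small complex $k$, the operator $-L-ikv_1$ has eigenvalues and eigenfunctions
\[
\la_j(k)=-ic_jk-D_jk^2+O(k^3),\qquad e_j(k)=e_j+ike_j'+O(k^2),\qquad(e_j')^\perp=-\phi_j,
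\]
with $\lan e_i(k),e_j(k)\ran=\de_{ij}$. They are analytic in $k$, the eigenfunctions in every polynomially weighted sup norm. Let $\varphi(k)$ be an even cutoff with small support, equal to $1$ near $0$. Let $\CP$ be the Fourier multiplier $\varphi(k)\sum_j\lan\cdot,e_j(k)\ran e_j(k)$. It commutes with $B=-v_1\pa_x-L$, and $\|e^{tB}(I-\CP)\|_{L^2\to L^2}\ls e^{-t/C}$.

\smallskip
Put $\Ga_j=\Ga(e_j,e_j)$. Expanding $Q=0$ along the Maxwellians $\mu\exp(\theta e_j/\smu)$ gives $\Ga_j=\frac12L(e_j^2/\smu)$. Hence $\lan\phi_j,\Ga_i\ran=\frac12\lan(v_1-c_j)e_j,e_i^2/\smu\ran$, and Gaussian integration yields
\begin{equation}\label{coef}
\lan\phi_+,\Ga_+\ran=\frac{\sqrt2}3=\beta,\qquad\lan\phi_0,\Ga_+\ran=\frac1{\sqrt6},\qquad\lan\phi_j,\Ga_0\ran=0\quad\text{for all }j.
\end{equation}
The last identity holds because $(v_1-c_j)e_j$ has zero mean on spheres.

By mirror symmetry, $\la_0$ is even and $\CR e_0(k)=e_0(-k)$. The terms of order $k$ and $k^2$ in the eigenvalue equation show that
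\begin{equation}\label{Psi}
\Psi(x):=xe_0+e_0'\qquad\text{satisfies}\qquad B\Psi=0,\qquad\lan v_1\Psi,e_j\ran=-D_0\de_{j0}.
\end{equation}
Thus $\Psi$ is the state of steady heat conduction. We write $\Psi_+=\mathbf 1_{x>0}\Psi$, and $\Psi_-$ for its mirror image.

The operator $e^{tB}\CP$ is the convolution with $\sum_jG_j$, where
\[
G_j(t,x)S=\frac1{2\pi}\int e^{ikx+\la_j(k)t}\varphi(k)\lan S,e_j(k)\ran e_j(k)\,dk.
\]
The \emph{odd extension} of a function on $x>0$ is defined by $S(-x)=-\CR S(x)$. On odd extensions, $G_0$ acts through the kernel $G^{\rm o}(t,x,y)=G_0(t,x-y)-G_0(t,x+y)\CR$, $y>0$. Let
\[
H(t,z)=\tau^{-1/2}(1+|z|/\sqrt\tau)^{-N},\qquad H_j^n(t,x)=\tau^{-n/2}H(t,x-c_jt),
\]
where $N$ is as large as we wish. We say that a kernel of the $j$-th family has \emph{order} $n$ if it is $O(H_j^n)$.

\begin{lemma}\label{lem-G}
Let $\|S\|_{L^2_v}\le1$. In the norm $|\cdot|_*$ the following holds.

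{\rm(i)} $G_jS$ has order $0$. It gains one order if $S$ is microscopic, and two if $S$ is a multiple of $\Ga_0$. It gains one further order when its $e_j$ component is removed.

{\rm(ii)} We have
\begin{align}
G^{\rm o}(t,x,y)S&=\frac{\lan S,\CR\Psi(y)\ran}{2\sqrt\pi\,(D_0\tau)^{3/2}}\Psi(x)+O\big(\tau^{-2}\lan x\ran^C\lan y\ran^C\big),\label{Go1}\\
G^{\rm o}(t,x,y)S&=-2\pa_y^2h_0(\tau,y)\lan S,\phi_0\ran\Psi(x)+O\big(\lan x\ran^CH_0^3(t,y)\big)\quad\text{if $S$ is microscopic},\label{Go2}\\
G^{\rm o}(t,x,y)&=-\int_{-y}^y\pa_xG_0(t,x+y')\,dy'+G_0(t,x+y)(I-\CR).\label{Go3}
\end{align}
Both kernels on the right of \eqref{Go3} gain one order over $G_0$.
\end{lemma}

\begin{proof}
On the support of $\varphi$ we have $\la_j+ic_jk=O(k^2)$ and $\operatorname{Re}\la_j\le-D_jk^2/2$. Repeated integration by parts in $k$ shows that a smooth symbol vanishing to order $n$ at $k=0$ gives a kernel of order $n$. For microscopic $S$ we have $\lan S,e_j(k)\ran=-ik\lan S,\phi_j\ran+O(k^2)$. With \eqref{coef} this proves (i).

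Let $\Phi(k,x)=e^{ikx}e_0(k)-e^{-ikx}e_0(-k)=2ik\Psi(x)+O(k^3)$. Its derivatives in $k$ grow polynomially in $x$. The symmetry $k\mapsto-k$ gives
\[
G^{\rm o}S=\frac1{2\pi}\int e^{\la_0t-iky}\varphi\,\lan S,e_0(k)\ran\Phi(k,x)\,dk=-\frac1{4\pi}\int e^{\la_0t}\varphi\,\lan S,\CR\Phi(k,y)\ran\Phi(k,x)\,dk.
\]
We keep the term of order $k^2$ in each symbol and replace $e^{\la_0t}\varphi$ by $e^{-D_0k^2\tau}$. The errors are of order $3$, because $\la_0t+D_0k^2\tau=O(k^2+tk^4)$. This proves \eqref{Go2} and \eqref{Go1}. Formula \eqref{Go3} is immediate, and the last assertion follows from $\CR e_0=e_0$.
\end{proof}

Fix $\alpha>0$ with $4\alpha(1+|v_1|)\le\nu(v)$, and define the dual norms
\[
\|g\|_Y=\|e^{-\alpha|x|}\nu^{1/2}g\|_{L^2_{x,v}},\qquad\|S\|_{Y^*}=\|e^{\alpha|x|}\nu^{-1/2}S\|_{L^2_{x,v}}.
\]
We write $\|\cdot\|_{(n)}$ for the $L^2$ norm over $n<t<n+1$, with values in $Y$ for solutions and in $Y^*$ for sources. Bounds and limits as $t\to\infty$ in these norms are said to hold \emph{in the mean}. On each half-line, let $\CF S$ be the restriction of $\int_0^te^{(t-s)B}S^{\rm odd}(s)\,ds$, where $S^{\rm odd}$ is the odd extension from that half-line.

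\begin{lemma}\label{lem-F}
$\|\CF S\|_{(n)}\ls\sum_{l\le n}(1+n-l)^{-3/2}\|S\|_{(l)}$.
\end{lemma}

\begin{proof}
We may assume that $S$ is supported in $0<t<1$. On unit time intervals the energy inequality controls the solution in $L^\infty_tL^2\cap L^2_tL^2(\nu)$ by its initial value in $L^2$ and the source in $L^2_tL^2(\nu^{-1})$. By (F3), the part $I-\CP$ therefore decays exponentially in the mean. The kernels $G_\pm(t,x\pm y)$ are $O(\tau^{-3}\lan x\ran^C\lan y\ran^C)$, and $G^{\rm o}$ is bounded by \eqref{Go1}.
\end{proof}

\section{Boundary interaction and local $L^2$ decay}\label{sec4}
In this section we study the system linearized at the rest state. Its unknown is $U=(g,X,V)$, and its generator is
\[
\CA U=\big(Bg,\ V,\ -m^{-1}(\kappa X+p_+-p_-)\big),\qquad p_\pm=\lan g(0\pm),v_1^2\smu\ran,
\]
with the boundary condition
\begin{equation}\label{linbc}
(I-P_\gamma^\pm)\big(g(0\pm)-Vv_1\smu\big)=0\quad\text{for }\pm v_1>0,\qquad P_\gamma^\pm g=\sqrt{2\pi\mu}\int_{\pm u_1<0}|u_1|\smu\,g\,du.
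\end{equation}
This is the linearization of \eqref{fbc}, and it implies $\lan g(0\pm),v_1\smu\ran=V$. The energy space has the norm given by $\|g\|_{L^2}^2+\kappa|X|^2+m|V|^2$. If $\kappa=0$, the component $X$ is omitted. The norms of $Y$ and $Y^*$ now include the plate components. A direct computation gives
\[
\operatorname{Re}(\CA U,U)=-\int\lan Lg,\bar g\ran dx-\frac12\sum_\pm\int_{\pm v_1<0}|v_1|\,\big|(I-P_\gamma^\pm)(g(0\pm)-Vv_1\smu)\big|^2dv.
\]
If the bounded operator $K$ is dropped, $\la-\CA$ is inverted explicitly for large $\la$. Hence $\CA$ generates a contraction semigroup. Let
\[
R(\la)=(\la-\CA)^{-1},\qquad\CG S=\int_0^te^{(t-s)\CA}S(s)\,ds.
\]
By the energy inequality both are defined for sources with values in $Y^*$.

Fix an even smooth function $0\le\chi\le1$ with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$, and put $\Lambda=v_1\chi'(x)$. Both $\chi$ and $\Lambda$ act as $0$ on the plate components, and $\Lambda$ maps $Y$ to $Y^*$. Since $(\pa_t-B)\chi=\chi(\pa_t-B)+\Lambda$, we have the gluing identities familiar from scattering theory \cite{Va}:
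\begin{equation}\label{glue}
\chi\CG=\CF(\chi+\Lambda\CG),\qquad\CG\chi=(\chi-\CG\Lambda)\CF.
\end{equation}

\begin{lemma}\label{lem-rad}
Let $\operatorname{Re}\la>0$ and $U=R(\la)S$. Then
\begin{equation}\label{trace}
\|\nu^{1/2}g^\perp\|_{L^2}^2\ls\|S\|_{Y^*}\|U\|_Y,\qquad\int|v_1||g(0\pm)|^2dv\ls\|U\|_Y^2+\|S\|_{Y^*}^2.
\end{equation}
As $\la\to0$,
\begin{equation}\label{rad}
p_+=cV+\int_0^\infty\big\lan S,\sqrt2\,e_--\sqrt{2/3}\,e_0\big\ran dx+o(1)\big(\|U\|_Y+\|S\|_{Y^*}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is the energy inequality. For the second, multiply the equation by $(1-\chi)\bar g$ and integrate over $x>0$, $v_1<0$. This bounds the trace for $v_1<0$, and \eqref{linbc} gives the rest.

For small $\la$ and $j\in\{0,-\}$, the equation $\la_j(k)=\la$ has a small root $k_j$ with $\operatorname{Im}k_j<0$. Indeed, no root is real, since $\operatorname{Re}\la_j\le0$ on the real axis. For $j=0$ the roots come in a pair $\pm k$. For $j=-$ the root is $-i\la/c+O(\la^2)$, and the sign of its imaginary part is constant by connectedness. Testing the equation with $e^{-ik_jx}e_j(k_j)$ on $x>0$ gives
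\[
\lan v_1g(0+),e_j(k_j)\ran=-\int_0^\infty e^{-ik_jx}\lan S,e_j(k_j)\ran dx.
\]
Now pair $v_1g(0+)$ with the identity $v_1\smu=c\smu-\sqrt2\,e_-+\sqrt{2/3}\,e_0$ and use $k_j\to0$.
\end{proof}

\begin{lemma}\label{lem-res}
$\sup_{\operatorname{Re}\la>0}\|R(\la)\|_{Y^*\to Y}<\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $U_n=R(\la_n)S_n$ with $\|U_n\|_Y=1$ and $\|S_n\|_{Y^*}\to0$. By Lemma \ref{lem-F} and the Laplace transform of the first identity in \eqref{glue},
\[
\|U_n\|_Y\ls\|\nu^{1/2}g_n\|_{L^2(|x|<2)}+\kappa|X_n|+|V_n|+\|S_n\|_{Y^*}.
\]
We show that the right side tends to $0$ along a subsequence. By \eqref{trace}, $\nu^{1/2}g_n^\perp\to0$ in $L^2$ and the traces are bounded.

Let $\psi\in C_c^\infty(\R)$, and let $\hat g_n$ be the Fourier transform of $\psi\mathbf 1_{x>0}g_n$. Then
\[
(\la_n+ikv_1)\hat g_n=\hat s_n+\psi(0)v_1g_n(0+),
\]
where $s_n$ is bounded in $L^2(\R\times\{|v|\le3\})$. For each $k$ we have $|\la_n+ikv_1|\gtrsim|\la_n|+|k|$ on one of the two sets $\{|v|\le3,\ 1\le\pm v_1\le2\}$. The $L^2$ norm over either set is a norm on $\ker L$. Hence
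\[
\|\hat g_n(k)\|_{L^2_v}\ls\|\hat g_n^\perp(k)\|_{L^2_v}+\frac{1+\|\hat s_n(k)\|_{L^2(|v|\le3)}}{|\la_n|+|k|}.
\]
If $|\la_n|\to\infty$, this gives $g_n\to0$ locally, and the plate equations give $X_n,V_n\to0$.

Otherwise we may assume $\la_n\to\la$. The last inequality shows that $g_n$ is locally precompact in $L^2$, up to the plate. A limit $U$ has $g=(a+bv_1+\theta|v|^2)\smu$ and satisfies $(\la+v_1\pa_x)g=0$. Since the traces converge weakly, it also satisfies \eqref{linbc} and the homogeneous plate equations. Comparing coefficients of the polynomial in $v$ gives
\[
\theta'=b'=0,\qquad\la a=0,\qquad\la b+a'=0,
\]
and \eqref{linbc} gives $\theta=0$, $b=V$. If $\la\ne0$, it follows that $U=0$. If $\la=0$, then $a=p_\pm$ on $\pm x>0$, and \eqref{rad} with its mirror image gives $p_\pm=\pm cV$. The plate equations read $\kappa V=0$ and $\kappa X+2cV=0$. So again $U=0$, a contradiction.
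\end{proof}

The next step passes from boundedness to decay by a commutator, in the spirit of Jaffard \cite{Ja}.

\begin{proposition}\label{prop-lin}
Let $U=\CG S$. Then
\begin{equation}\label{lindecay}
\|U\|_{(n)}+\sup_{n\le t\le n+1}(\kappa|X|+|V|)\ls\sum_{l\le n}(1+n-l)^{-3/2}\|S\|_{(l)}.
\end{equation}
In particular, $S=O(\tau^{-\gamma})$ implies $U=O(\tau^{-\gamma})$ in the mean, for $0\le\gamma\le3/2$. The limit $R(0)=\lim_{\la\downarrow0}R(\la):Y^*\to Y$ exists strongly. If $0\le\gamma<3/2$ and $t^\gamma S\to S_*$ in the mean, then $t^\gamma U\to R(0)S_*$ in the mean, and the plate components converge pointwise.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-res} and Plancherel's theorem, $\CG$ is bounded from $L^2_tY^*$ to $L^2_tY$. We have $[t,\CG]=\CG^2$ and $[t,\CF]=\CF^2$. Inserting $1=(1-\chi^2)+\chi^2$ and using \eqref{glue},
\begin{equation}\label{comm}
[t,\CG]=\CG(1-\chi^2)\CG+(\chi-\CG\Lambda)\,[t,\CF]\,(\chi+\Lambda\CG).
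\end{equation}
By Lemma \ref{lem-F}, $[t,\CF]$ has norm $O((1+l)^{-1/2})$ between unit time intervals at distance $l$. Hence $[t,\CG]$ has norm $O(\sqrt n)$ on the time interval $(0,n+1)$, for $n\ge2$.

Let $S$ and $S'$ have unit norm in $L^2_tY^*$, with supports in $[0,1]$ and $[n,n+1]$. Put $a_i=\de_{i0}+\|\CG S\|_{(i)}$ and $a_i'=\de_{i0}+\|\CG^*S'\|_{(n-i)}$. The last bound and its adjoint give $\sum_{i\le n}(1+i)^2(a_i^2+a_i'^2)\ls n$, and the same holds for shorter ranges of $i$. By dyadic summation,
\[
\sum_{i\le n}(a_i+a_i')\ls\log n,\qquad\sum_{n/3\le i\le n}(a_i^2+a_i'^2)\ls n^{-1}.
\]
By \eqref{comm},
\begin{equation}\label{triple}
|([t,\CG]S,S')|\ls\sum_{i+i'+l=n}a_i\,a'_{i'}\,(1+l)^{-1/2}.
\end{equation}
The terms with $l\ge n/3$ contribute $O(n^{-1/2}\log^2n)$. So do the terms with $i\ge n/3$ or $i'\ge n/3$, by the Cauchy--Schwarz inequality. Let $K_n$ be the norm of $\CG$ from $[0,1]$ to $[n,n+1]$. Writing $[t,\CG]=n\CG+(t-n)\CG-\CG t$, we get $(n-2)K_n\ls n^{-1/2}\log^2n$. Thus $K_n$ is summable. Inserting $a_i,a_i'\le\de_{i0}+K_i$ into \eqref{triple} now gives $K_n\ls n^{-3/2}$.

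The proof of the trace bound \eqref{trace}, with a cutoff in time, controls $\dot V$ in $L^2(n,n+1)$ by $U$ and $S$ on $(n-1,n+1)$. This completes \eqref{lindecay}.

By \eqref{lindecay}, $\CG$ extends to sources that are bounded on the whole time axis, or on its negative half. The response to $e^{\la t}S_*$ is $e^{\la t}R(\la)S_*$. Letting $\la\downarrow0$ shows that $R(0)S_*$ exists and is the response to the constant source $S_*$. The last assertion follows by dominated convergence in \eqref{lindecay}, since the terms with $l<n/2$ are $o(n^{-\gamma})$.
\end{proof}

We compute the steady response to heat conduction. Let $q_\pm\in\R$ and $(g,X,V)=-R(0)\Lambda(q_+\Psi_++q_-\Psi_-)$. By \eqref{rad}, \eqref{Psi} and the plate equations,
\begin{equation}\label{steady}
p_\pm=\pm cV-\sqrt{2/3}\,D_0q_\pm,\qquad\kappa V=0,\qquad\kappa X+2cV=\sqrt{2/3}\,D_0(q_+-q_-).
\end{equation}
Moreover $B(g+q_+\chi\Psi)=0$ on $x>0$, so that
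\begin{equation}\label{constp}
\lan g+q_+\chi\Psi,v_1^2\smu\ran=p_+\qquad\text{for all }x>0.
\end{equation}

For $0<\rho\le1$ we use the time mollifier $J_\rho u(t)=\rho^{-1}\int_0^te^{-(t-s)/\rho}u(s)\,ds$. It satisfies $\rho\pa_tJ_\rho=I-J_\rho$. In particular $\dot X=V$ implies
\begin{equation}\label{XJ}
X=J_1X+J_1V+e^{-t}X(0).
\end{equation}

\begin{proposition}\label{prop-32}
Let $\kappa>0$, $U_1=(0,1,0)$, and let $X_{\rm lin}$ be the position component of $e^{t\CA}U_1$. Then $t^{3/2}X_{\rm lin}(t)\to\frac2{3\kappa}\sqrt{D_0/\pi}$.
\end{proposition}

\begin{proof}
Let $U=(g,X,V)=J_1e^{t\CA}U_1=\CG[e^{-t}U_1]$. Then $U=O(\tau^{-3/2})$ in the mean, and $\int_0^\infty U\,dt=R(0)U_1$. We claim that
\[
R(0)U_1=(g_*,\,2c/\kappa,\,-1),\qquad g_*=-(v_1\pm c)\smu\quad\text{on }\pm x>0.
\]
This triple satisfies \eqref{linbc} and is mapped to $U_1$ by $-\CA$. On $x>0$ we have $g_*=-\sqrt2\,e_++\sqrt{2/3}\,e_0$. In $\chi g_*$ replace each $e_j$, $j\in\{+,0\}$, by $e^{ikx}e_j(k)$ with $\la_j(k)=\la>0$ and $\operatorname{Im}k>0$, and do the same on the left. This gives an element $U^\la$ of the domain of $\CA$ that converges to the triple in $Y$ as $\la\downarrow0$, with $(\la-\CA)U^\la\to U_1$ in $Y^*$. Lemma \ref{lem-res} proves the claim.

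By \eqref{Psi}, $\int_0^\infty\lan\Lambda g_*,\CR\Psi\ran dy=D_0\lan g_*,e_0\ran=\sqrt{2/3}\,D_0$. From \eqref{Go1} and the proof of Lemma \ref{lem-F} we obtain, in the mean,
\[
t^{1/2}[t,\CF]\Lambda g\longrightarrow q_+\Psi_++q_-\Psi_-,\qquad q_\pm=\pm(6\pi D_0)^{-1/2}.
\]
By \eqref{comm}, $tU$ has the same plate components as $\CG\big[te^{-t}U_1+(1-\chi^2)U-\Lambda[t,\CF]\Lambda g\big]$. Proposition \ref{prop-lin} with $\gamma=1/2$ and \eqref{steady} give $t^{3/2}V\to0$ and $t^{3/2}\kappa X\to\frac23\sqrt{D_0/\pi}$. We conclude by \eqref{XJ}.
\end{proof}

\section{$L^\infty$ estimates}\label{sec5}
A weight $W(t,x)>0$ is \emph{admissible} if $W(s,y)\le C_We^{\alpha(|t-s|+|x-y|)}W(t,x)$. It is \emph{temperate} if the exponential can be replaced by a power of $1+|t-s|+|x-y|$. On a time interval $[0,T]$ we put $\|g\|_W=\sup|g(t,x)|_*/W(t,x)$. Constants do not depend on $T$. The first lemma is a version of Guo's $L^2$--$L^\infty$ argument \cite{Guo}.

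\begin{lemma}\label{lem-inf}
Let $W$ be admissible. There are finitely many $\psi_l\in C_c^\infty(\R^3)$, depending only on $C_W$, such that every solution of $(\pa_t-B)g=S$ on $[0,T]\times\R$ with $\|g\|_W<\infty$ satisfies
\begin{equation}\label{inf}
\|g\|_W\ls\|g(0)\|_W+\|\nu^{-1}S\|_W+\sum_l\sup_\square\int_\square\frac{|\lan g,\psi_l\ran|}W\,dx\,dt,
\end{equation}
where $\square$ ranges over the unit squares, intersected with $[0,T]\times\R$. If instead the equation holds for $x\ne X(t)$ with the condition \eqref{fbc}, and $\sup(|X|+|V|)$ is small, then \eqref{inf} holds with the additional term $\sup|V(t)|/W(t,0)$.
\end{lemma}

\begin{proof}
We treat the second case; the first has fewer terms. Let $A$ be the sum of the terms involving $g(0)$, $S$ and $V$. We integrate along the backward characteristic until it reaches $t=0$ or the plate. By the choice of $\alpha$,
\begin{equation}\label{inf1}
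\|g\|_W\ls A+\|Kg\|_W+\|\ff\|_W,\qquad\|\ff\|_W:=\sup_{t,\pm}|\ff_\pm(t)|/W(t,0).
\end{equation}
Consider a moment $\int\psi(u)g(t,x,u)\,du$ with $|\psi|\ls\mu^{1/4}$. In the formula along characteristics, the collision term contributes at most
\[
\int|\psi(u)|\int_0^te^{-\nu(u)r}|Kg(t-r,x-u_1r,u)|\,dr\,du.
\]
Given $\eta>0$, we restrict to $\eta<r<1/\eta$ and replace $K$ by a finite sum as in (F1). The error is at most $C\eta\|g\|_WW(t,x)$. In what remains $u$ is bounded, and we substitute $y=x-u_1r$ for $u_1$. The result is at most $C_\eta I_\eta W(t,x)$, where $I_\eta$ is a sum like the last term of \eqref{inf}.

A molecule that arrives at the plate after having left it has $|u_1|\le\sup|V|$. Applying the last paragraph to $\ff_\pm$, and then to any fixed $\psi\in C_c^\infty$, we therefore get
\[
\|\ff\|_W\ls A+(\eta+\sup V^2)\|g\|_W+C_\eta I_\eta,\qquad
\sup\frac{|\lan g,\psi\ran|}W\le C_\psi\big(A+\eta\|g\|_W+C_\eta I_\eta+\|\ff\|_W\big).
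\]
By (F1), $\|Kg\|_W$ is bounded by an arbitrarily small multiple of $\|g\|_W$ plus finitely many such moments. We fix this approximation first. Then we take $\eta$ and $\sup|V|$ small and absorb $\|g\|_W$ in \eqref{inf1}.
\end{proof}

\begin{lemma}\label{lem-sharp}
If $W$ is temperate and $(\pa_t-B)g=S$ on $[0,T]\times\R$, then $\|(I-\CP)g\|_W\ls\|g(0)\|_W+\|\nu^{-1}S\|_W$.
\end{lemma}

\begin{proof}
Consider $L^2$ operator norms between two unit intervals at distance $d$. The energy estimate with the weights $e^{\pm\alpha x}$ bounds the norm of $e^{tB}$ by $Ce^{Ct-\alpha d}$. For $d\ge C't$, Lemma \ref{lem-G} bounds that of $e^{tB}\CP$ by any negative power of $1+d$. For $d\le C't$ we use (F3). Thus $e^{tB}(I-\CP)$ has norm $O((1+t+d)^{-N})$ for every $N$. By Duhamel's formula, the asserted bound holds for the $L^2$ norms of $(I-\CP)g$ over unit intervals.

Since $\CP$ is a convolution with a Schwartz kernel, $(I-\CP)g$ solves the same equation with data and source of the same size. Its norm $\|\cdot\|_W$ is finite by Gronwall's inequality along characteristics, and Lemma \ref{lem-inf} applies.
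\end{proof}

\section{Pointwise estimates of the nonlinear waves}\label{sec6}
Fix $\de=1/100$, and put $\ell_j=|x-c_jt|+\sqrt\tau$ and $\varpi=1+|x|/\tau$. On $x>0$ we write $f=\sum_ju_je_j+f^\perp$ and use the weights
\[
w_+=\tau^{\frac18}\ell_+^{-\frac54}\varpi^{-6},\quad w_0=\tau^{-\frac12+\de}\ell_0^{-\frac12}\varpi^{-6},\quad w_-=\tau^{-1+\de}\varpi^{-6},\quad w_\perp=\tau^{-\frac34+\de}\ell_+^{-\frac12}\varpi^{-6}.
\]
For a solution on $[0,T]$ let $\CN=\CN(T)=\Nl+\Nf$, where
\[
\Nl=\sup_{t,x}\tau^{5/4}\big(e^{-\alpha|x|}|f|_*+\kappa|X|+|V|\big),\qquad
\Nf=\sup_{t,\ x\ge2}\Big(\sum_j\frac{|u_j|}{w_j}+\frac{|f^\perp|_*}{w_\perp}\Big)+\text{its mirror image}.
\]
For $x\le2$ all the weights are $\gtrsim\tau^{-5/4}$. So $|u_j|\ls\CN w_j$ and $|f^\perp|_*\ls\CN w_\perp$ hold there too.

The odd extension of $\chi f$ solves the whole-line equation with source $(\chi\Ga(f,f)+\Lambda f)^{\rm odd}$. Thus
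\begin{equation}\label{split}
\chi f=\fin+\CF\Lambda f,\qquad\fin:=e^{tB}(\chi f_0)^{\rm odd}+\CF[\chi\Ga(f,f)].
\end{equation}
We call $\fin$ the incident wave. On $x>0$ let $\zeta=\chi(x/(1+t/4))$, and define
\begin{equation}\label{defq}
Z=\zeta u_+^2,\qquad\CE_+(t)=\int_0^\infty Z\,dx,\qquad q_+(t)=-\sqrt{2/3}\int_0^t(\pa_y^2h_0)(\tau,cs)\,\CE_+(s)\,ds.
\end{equation}
The mirror quantities are $\CE_-$ and $q_-$.

\begin{proposition}\label{prop-far}
If $|X|\le1/2$ and $\CN\le1$, then
\begin{gather}
\Nf\ls\ve+\Nl+\CN^2,\label{far}\\
|\fin-q_+\Psi_+-q_-\Psi_-|_*\ls(\ve+\CN^2)\,\tau^{-\frac32+3\de}\lan x\ran^C,\qquad|q_\pm|\ls\CN^2\tau^{-\frac54}.\label{inc}
\end{gather}
If $f_0=0$, the term $\ve$ in \eqref{inc} is absent.
\end{proposition}

The proof uses convolution estimates of the type introduced in \cite{LZ}. For $S\ge0$ on the whole line, put
\[
\CH_j^n[S](t,x)=\int_0^t\int_\R H_j^n(t-s,x-y)\,(S\varpi^{-2})(s,y)\,dy\,ds.
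\]

\begin{lemma}\label{lem-conv}
Let $n\in\{1,2\}$, $\mathsf L_1=1$ and $\mathsf L_2=\log(1+\tau)$. Then
\begin{align}
\CH_j^n[\tau^{-1+2\de}\ell_i^{-1}]&\ls\tau^{3\de}\big(\tau^{-\frac n2}\ell_j^{-1}+\tau^{-1}\ell_i^{-\frac n2}\big)&&\text{for all }i,j,\label{ca}\\
\CH_j^0[\tau^{-\frac32+2\de}\ell_i^{-1}]&\ls\tau^{\frac12}\ell_j^{-2}+\ell_j^{-\frac32+3\de}+\tau^{-\frac32+3\de}&&\text{for }i\ne j,\label{cb}\\
\CH_j^1[\tau^{-\frac32+2\de}\ell_0^{-\frac12}]&\ls\tau^{3\de}\big(\tau^{-\frac12}\ell_j^{-1}+\tau^{-\frac32}\big)&&\text{for }j\ne0,\label{cc}\\
\CH_j^n[\ell_i^{-2}]&\ls\tau^{-\frac n2}\ell_j^{-\frac12}+\mathsf L_n\tau^{-\frac12}\ell_i^{-\frac n2}&&\text{for }i\ne j,\label{cd}\\
\CH_j^n[\ell_j^{-2}]&\ls\mathsf L_n\tau^{1-\frac n2}\ell_j^{-2}.\label{ce}
\end{align}
\end{lemma}

\begin{proof}
Write $\sigma=1+s$. For $s<t/2$ we use $H(t-s,\cdot)\ls H(t,\cdot)$. For $s>t/2$ we use that $S(s,\cdot)$ varies slowly on the scale $\sqrt\sigma$, so that $H(t-s)*S(s)\ls S(s)$. This gives
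\begin{equation}\label{two}
\CH_j^n[S]\ls\tau^{-\frac n2}\big(H(t)*\Sigma\big)(x-c_jt)+\int_0^{t/2}(1+r)^{-\frac n2}S(t-r,x-c_jr)\,dr,
\end{equation}
where $\Sigma(z)=\int_0^tS(s,z+c_js)(1+|z|/\sigma)^{-2}ds$.

If $i\ne j$, then $\ell_i(s,z+c_js)\sim|s-s_*|+\sqrt\sigma$ with $|s_*|\sim|z|$. If $i=j$, it equals $|z|+\sqrt\sigma$. We split the integral into $\sigma\ll|z|$, $\sigma\sim|z|$ and $\sigma\gg|z|$. In the cases \eqref{ca}--\eqref{cd} this bounds $\Sigma(z)$, respectively, by
\[
\tau^{2\de}\mathsf L_2\lan z\ran^{-1},\qquad\lan z\ran^{-\frac32+3\de},\qquad\tau^{2\de}\lan z\ran^{-1},\qquad\lan z\ran^{-\frac12}.
\]
With $\ell=|z|+\sqrt\tau$, the convolution $H(t)*\lan\cdot\ran^{-\gamma}$ is $O(\ell^{-\gamma})$ for $\gamma<1$, $O(\mathsf L_2\ell^{-1})$ for $\gamma=1$, and $O(H(t,z)+\ell^{-\gamma})$ for $\gamma>1$. In the case \eqref{ce} we have $\|\Sigma\|_{L^1}\ls\sqrt\tau$ and $\Sigma\le\tau z^{-2}$, so $H(t)*\Sigma\ls\tau\ell^{-2}$. This settles the first term of \eqref{two}.

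In the second term, if $i=j$, the factor $\ell_i$ is comparable to $\ell_j(t,x)$ and the integral is immediate. If $i\ne j$, we use that for $|b|+\sqrt\tau\sim\ell_i$,
\[
\int_0^t\frac{(1+r)^{-n/2}\,dr}{(|r-b|+\sqrt\tau)^\theta}\ls\ell_i^{-\theta}\int_0^{\min(t,\ell_i)}\frac{dr}{(1+r)^{n/2}}+\ell_i^{-n/2}\int_0^t\frac{dr}{(r+\sqrt\tau)^\theta},
\]
with $\theta=1$ or $2$. For \eqref{cc} we have $n/2=\theta=1/2$, and the left side is $O(\mathsf L_2)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-far}]
All sources below carry a factor $\varpi^{-10}$. For $s\le t$,
\[
\varpi(t,x)\ls\varpi(s,y)\Big(1+\frac{|x-y-c_j(t-s)|}{\sqrt{1+t-s}}\Big).
\]
So a factor $\varpi^{-8}$ passes from the source to the result, at the cost of lowering $N$. The weights contain only $\varpi^{-6}$. When comparing a result with the weights we may therefore lose $\varpi^2$, and so argue as if $\sqrt\tau\le\ell_j\ls\tau$. We do this and omit the powers of $\varpi$. On $x\ge0$ we then have
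\[
\ell_-\sim\tau,\qquad\ell_++\ell_0\sim\tau,\qquad\tau^{-\frac54+\de}\ls w_\perp\ls\min(w_+,w_-),\qquad w_-\ls w_0,\qquad\tau^{-\frac98}\ls w_+\le\ell_+^{-1}.
\]

\step{Step 1. The sources.} On $x>0$ write
\begin{equation}\label{dec}
\chi\Ga(f,f)=Z\,\Ga_++\chi u_0^2\,\Ga_0+S'.
\end{equation}
We have $\ell_0\gtrsim\tau$ on the support of $\zeta$, and $\ell_+\gtrsim\tau$ where $\zeta\ne1$. The microscopic term $S'$ consists of $(\chi-\zeta)u_+^2\Ga_+$, the product of $u_+$ and $u_0$, and terms with a factor $u_-$ or $f^\perp$. Therefore
\begin{equation}\label{src}
Z\ls\CN^2\tau^{\frac14}\ell_+^{-\frac52}\le\CN^2\ell_+^{-2},\quad u_0^2\ls\CN^2\tau^{-1+2\de}\ell_0^{-1},\quad|\nu^{-1}S'|_*\ls\CN^2\tau^{2\de}\big(\tau^{-1}\ell_+^{-1}+\tau^{-\frac32}\ell_0^{-\frac12}\big).
\end{equation}
Note that $\tau^{-3/2}\ell_0^{-1/2}\ls\tau^{-1}\ell_0^{-1}$. The odd extension adds mirror images of these sources, with $\ell_-$ in place of $\ell_+$. We label $Z\Ga_+$ by $i=+$ and its mirror image by $i=-$.

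\step{Step 2. Transversal interaction.} Let $I_{ji}$ be the contribution of the source labelled $i$ through the kernel $G_j$. We claim that
\begin{equation}\label{NF}
|I_{ji}|_*\ls\CN^2\big(\tau^{\frac12}\ell_j^{-2}+\tau^{3\de}\ell_j^{-\frac32}+\ell_i^{-2}+\tau^{-1+3\de}\ell_i^{-\frac12}\big),\qquad j\ne i.
\end{equation}
By symmetry let $i=+$. Put $\tilde Z=\zeta\lan f,f\ran$. Multiplying \eqref{feq} by $2\zeta f$ gives $(\pa_t+c\pa_x)\tilde Z=\pa_xR_1+R_0$ in distributions, where
\[
R_1=\zeta\lan(c-v_1)f,f\ran,\qquad R_0=2\zeta\lan\Ga(f,f)-Lf^\perp,f^\perp\ran+\lan(\pa_t\zeta+v_1\pa_x\zeta)f,f\ran.
\]
The term $u_+^2$ cancels in $R_1$. Also $|\nabla\zeta|\ls\tau^{-1}$, and $|f|_*^2\ls\CN^2w_\perp$. Hence
\[
|\tilde Z-Z|+|R_1|\ls\CN^2\tau^{-1+2\de}\ell_+^{-1},\qquad|R_0|\ls\CN^2\tau^{-\frac32+2\de}\ell_+^{-1}.
\]
The symbol of $G_j\Ga_+$ contains the factor $ik$. Hence, by \eqref{ca} with $n=1$, we may replace $Z$ by $\tilde Z$. Denoting Fourier transforms by the same letters, we have
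\[
\int_0^te^{\la_j(t-s)}ik\tilde Z\,ds=\frac{-ik}{\la_j+ick}\Big[\tilde Z(t)-e^{\la_jt}\tilde Z(0)-\int_0^te^{\la_j(t-s)}(ikR_1+R_0)\,ds\Big].
\]
The fraction is smooth because $c_j\ne c$. The four terms on the right thus give a Schwartz convolution of $\tilde Z(t)$, a term bounded by $H_j^0(t)*\tilde Z(0)$, and terms covered by \eqref{ca} and \eqref{cb}. This proves \eqref{NF}.

\step{Step 3. Proof of \eqref{far}.} We estimate \eqref{split} on $x\ge0$. The part $I-\CP$ is handled by Lemma \ref{lem-sharp}. The data contribute $O(\ve(\tau+x)^{-12})$, the source $\Lambda f$ contributes $O(\Nl\tau^{-5/4})$, and the nonlinear source contributes
\begin{equation}\label{sharpN}
O\big(\CN^2(\ell_+^{-2}+\tau^{-1+2\de}\ell_0^{-1})\big).
\end{equation}
All three have the size of $w_\perp$ at most. It remains to treat the kernels $G_j$.

For the data we use Lemma \ref{lem-G}(i) and \eqref{Go3}. Through $G_j$, $j=\pm$, they contribute $O(\ve\tau^{1/2}\ell_j^{-2})$ to $u_j$ and $O(\ve\ell_j^{-2})$ to the other components. Through $G_0$ they contribute $O(\ve\tau^{-1})$ to $u_0$ and $O(\ve\tau^{-3/2})$ to the others.

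The source $\Lambda f$ is $O(\Nl\tau^{-5/4})$ and is supported in $|y|\le2$. A kernel of order $n$ contributes at most $C\Nl$ times
\[
\int_0^tH_j^n(t-s,x)(1+s)^{-\frac54}ds\ls
\begin{cases}\tau^{-\frac n2}\big(\tau^{\frac12}\ell_j^{-2}+\ell_j^{-\frac54}\big)+\tau^{-\frac54},&j=\pm,\\ \tau^{-\frac{n+1}2}+\mathsf L_2\tau^{-\frac54},&j=0,\ n\ge1.\end{cases}
\]
For the $e_j$ component we have $n=0$ if $j=\pm$, and $n=1$ if $j=0$ by \eqref{Go3}. The bound is then $O(w_j)$. For the other components $n$ is larger by one, and the bound is $O(w_\perp)$.

We turn to the nonlinear sources and omit the factor $\CN^2$. By \eqref{ca}, \eqref{cd} and \eqref{ce}, all contributions of order $2$ are
\[
\ls\tau^{-\frac54}+\mathsf L_2\tau^{-\frac12}\ell_+^{-1}\ls w_\perp.
\]
Only the $e_j$ component of $G_j$ has order $1$. To this component, $u_0^2\Ga_0$ and $S'$ contribute at most $\tau^{3\de}(\tau^{-1/2}\ell_j^{-1}+\tau^{-5/4})\ls w_j$, by \eqref{ca}. For the terms $I_{ji}$ we distinguish the following cases.
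\begin{itemize}
\item If $i=j$, \eqref{ce} gives $\tau^{1/2}\ell_j^{-2}\ls w_j$.
\item If $j=+$ and $i=-$, \eqref{NF} is $O(w_+)$.
\item If $j=-$ and $i=+$, or if $j=0$ and $x\ge\tau/2$, then $\ell_j\sim\tau$ and \eqref{NF} is $O(\tau^{-1})=O(w_j)$.
\item If $j=0$ and $x\le\tau/2$, \eqref{cd} gives $\tau^{-1/2}\ell_0^{-1/2}\ls w_0$.
\end{itemize}
This proves \eqref{far}.

\step{Step 4. Proof of \eqref{inc}.} All our bounds are temperate. At the cost of a factor $\lan x\ran^C$ we may evaluate them at $x=0$, where $\ell_\pm\sim\tau$ and $\ell_0=\sqrt\tau$. The data contribute $O(\ve\tau^{-3/2})$, by Step 3 and the bound $G^{\rm o}=O(\tau^{-3/2}\lan x\ran\lan y\ran)$ from the proof of Lemma \ref{lem-G}. The following contributions are $O(\CN^2\tau^{-3/2+3\de})$:
\begin{itemize}
\item the part $I-\CP$, by \eqref{sharpN};
\item $S'$ through $G_\pm$, by \eqref{ca} with $i=\pm$ and by \eqref{cc};
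\item $u_0^2\Ga_0$ through $G_\pm$, which has order $2$, by \eqref{ca};
\item $I_{ji}$ for $j=\pm$, by \eqref{ce} and \eqref{NF};
\item $S'$ and $u_0^2\Ga_0$ through $G^{\rm o}$, which has order $2$ by \eqref{Go2}, by \eqref{ca}.
\end{itemize}
There remains $Z\Ga_+$ through $G^{\rm o}$. By \eqref{Go2} and \eqref{coef}, its kernel is
\[
-\sqrt{2/3}\,\pa_y^2h_0(1+t-s,y)\Psi(x)+O\big(\lan x\ran^CH_0^3(t-s,y)\big).
\]
We compare it with $-\sqrt{2/3}\,(\pa_y^2h_0)(\tau,cs)\Psi(x)$. On the support of $Z(s)$ we have $y\ge s/4$. For $s\ge t/2$ both kernels are therefore $O(\tau^{-3}\lan x\ran^C)$. For $s\le t/2$ their difference is at most
\[
C\lan x\ran^C\tau^{-2}(1+|y-cs|)(1+s/\sqrt\tau)^{-2}.
\]
By \eqref{src}, $\int(1+|y-cs|)Z\,dy\ls\CN^2$. So the error is $O(\CN^2\tau^{-3/2}\lan x\ran^C)$, and the main term is $q_+\Psi$. Finally $\CE_+(s)\ls\CN^2(1+s)^{-1/2}$ gives $|q_+|\ls\CN^2\tau^{-5/4}$.
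\end{proof}

\section{The global existence}\label{sec7}
We first compare the moving plate with the fixed one. Take $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put
\[
\bar f(t,y,v)=f(t,y+X(t)\chi_0(y),v).
\]
Note that $|\dot V|\ls\Nl\tau^{-5/4}$ by \eqref{ODE}.

\begin{lemma}\label{lem-freeze}
Suppose that $|X|+|V|+|\dot V|+\sup_{|x|\le3}|f|_*\le\fe(t):=\fe_0\tau^{-\gamma}$, where $0\le\gamma\le5/4$ and $\fe_0$ is small. Put $\mathfrak r(t)=\fe^{1/3}\Nl\tau^{-5/4}$. There are a function $g$ and a vector $U_0$ with
\[
\|g-(\bar f-\chi\fin)\|_Y\ls\mathfrak r,\qquad\|U_0\|_{Y^*}\ls\ve,
\]
such that for $0<\rho\le1$,
\begin{equation}\label{rep}
J_\rho(g,X,V)=\CG\big[\rho^{-1}e^{-t/\rho}U_0-J_\rho\Lambda\fin+S_\rho\big],\qquad\|S_\rho(t)\|_{Y^*}\ls\rho^{-1}\mathfrak r(t).
\end{equation}
If $f_0=0$, then $U_0=(0,X_0,V_0)$.
\end{lemma}

\begin{proof}
Let $\eta=\fe^{2/3}$, so that $\eta\ge2|V|$, and set
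\[
\vartheta=1-(1-\chi(y))\big(1-\chi(v_1/\eta)\big),\qquad\sa=\frac{v_1(1+X\chi_0')}{v_1-V\chi_0}.
\]
The transport speed of $\bar f$ is $v_1/\sa$. We multiply its equation by the Lipschitz function $\vartheta\sa$ and obtain
\begin{equation}\label{flat}
\pa_t(\vartheta\sa\bar f)+v_1\pa_y(\vartheta\bar f)+\vartheta\sa L\bar f=\vartheta\sa\,\Ga(\bar f,\bar f)+\big[\pa_t(\vartheta\sa)+v_1\pa_y\vartheta\big]\bar f.
\end{equation}
The functions $1-\vartheta$, $1-\vartheta\sa$, $\pa_t(\vartheta\sa)$ and $\pa_y\vartheta$ vanish for $|y|\ge2$. They are bounded by $C(\fe/\eta+\mathbf 1_{|v_1|\le2\eta})$. In $L^2_v$, multiplication by any of them therefore gains the factor $\fe/\eta+\eta^{1/2}=2\fe^{1/3}$ relative to $|\cdot|_*$.

By \eqref{fbc}, the pair $(\vartheta\bar f,V)$ satisfies \eqref{linbc} up to a defect $b_\pm(t,v)$ with
\[
|b_\pm|\ls\big(\fe+\mathbf 1_{|v_1|\le2\eta}\big)\lan v\ran^{-5}\Nl\tau^{-5/4}.
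\]
Put $g_b=\chi_0(y)\mathbf 1_{\pm v_1>0}\,b_\pm$ on $\pm y>0$, and $g=\vartheta\bar f-g_b-\chi\fin$. Then $U=(g,X,V)$ satisfies \eqref{linbc} exactly. The force $P_+-P_-$ differs from $p_+-p_-$ by $O(\mathfrak r)$. Also $(\pa_t-B)(\chi\fin)=\chi^2\Ga(f,f)+\Lambda\fin$, which cancels the nonlinear term of \eqref{flat} for $|y|\ge2$.

We extend all functions by zero to $t<0$. Then, in the sense of distributions in $t$,
\[
(\pa_t-\CA)U=U_0\,\de_{t=0}-\Lambda\fin+S_1+\pa_tS_2.
\]
Here $U_0=((\vartheta\sa\bar f)|_{t=0}-\chi^2f_0,X_0,V_0)$, $S_2=\vartheta(1-\sa)\bar f-g_b$, and $\|S_1\|_{Y^*}+\|S_2\|_{Y^*}\ls\mathfrak r$. We apply $J_\rho$ and use $J_\rho\pa_t=\rho^{-1}(I-J_\rho)$. The function $J_\rho U$, its time derivative and the source are then locally in $L^2_t$ with values in the energy space. So $J_\rho U$ is a strong solution, and Duhamel's formula gives \eqref{rep}.
\end{proof}

\begin{proposition}\label{prop-ap}
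If $\ve$ and $\CN$ are small enough, then $\CN\le C_0(\ve+\CN^{4/3})$, with $C_0$ independent of $T$.
\end{proposition}

\begin{proof}
Since $|X|\le|X_0|+\int|V|$, Lemma \ref{lem-freeze} applies with $\gamma=0$ and $\fe_0=C(\ve+\CN)$. Put $A=\ve+\CN^{4/3}$. By \eqref{rep}, \eqref{inc} and Proposition \ref{prop-lin}, we have $J_\rho g=O(C_\rho A\tau^{-5/4})$ in the mean. Hence the same is true of $J_\rho\bar f$, and it is true pointwise of $\kappa J_\rho X$ and $J_\rho V$. We have $V=J_\rho V+\rho J_\rho\dot V+e^{-t/\rho}V_0$, and similarly for $X$. Thus
\begin{equation}\label{XV}
\kappa|X|+|V|\le(C_\rho A+C\rho\,\Nl)\,\tau^{-5/4}.
\end{equation}

We apply Lemma \ref{lem-inf} to $f$ with $W=e^{\alpha|x|}\tau^{-5/4}$. Here $\|\nu^{-1}\Ga(f,f)\|_W\ls\CN^2$. We claim that for each $\psi\in C_c^\infty$,
\begin{equation}\label{avg}
\sup_\square\int_\square W^{-1}|\lan\bar f-J_\rho\bar f,\psi\ran|\,dy\,dt\le o(1)\,\Nl\qquad\text{as }\rho\to0,
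\end{equation}
uniformly in the solution. The integrand is $O(\Nl)$, so thin strips around $y=0$, $t=0$ and $t=T$ contribute little. Outside these strips we use the averaging lemma \cite{GLPS}: if $f$ and $(\pa_t+v_1\pa_x)f$ are locally in $L^2$, then $\lan f,\psi\ran$ is locally in $H^{1/2}_{t,x}$, with the corresponding estimate. Here the local norms are $O(\Nl W)$. The bi-Lipschitz change from $x$ to $y$ preserves this bound, and \eqref{avg} follows.

Lemma \ref{lem-inf}, \eqref{XV} and \eqref{avg} give $\Nl\le o(1)\Nl+C_\rho A$. We fix $\rho$ small and conclude with \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}: existence, uniqueness and \eqref{decay}]
Suppose that the solution exists up to a time $T\ge0$ with $\CN(T)\le2C_0\ve$; for $T=0$ this holds if $C_0$ is large. By Proposition \ref{prop-loc} it extends to $[0,T+T_0]$. Since $\CN$ need not be continuous, we bound its jump at $T$.

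Estimate \eqref{locW} shows that $\Nl\ls\ve$ and $|f|_*\ls\ve(w_++w_0+w_-)$ on $[0,T+T_0]$. Let $g=(\chi f)^{\rm odd}$. Its data and source are then bounded by $C\ve$ times each of the four weights, extended evenly. By Lemma \ref{lem-sharp}, so is $(I-\CP)g$. On the other hand, $\CP g$ is Lipschitz in $t$ for the norm $\sup_x\lan x\ran^{12}|\cdot|_*$, because $\CP$ and $\CP B$ have Schwartz kernels. Hence $\CN(T')\ls\ve$ for $T'$ slightly larger than $T$, with a constant independent of $T$.

For small $\ve$, Proposition \ref{prop-ap} improves this to $\CN(T')\le2C_0\ve$. As $\CN$ is left-continuous, the solution is global and $\CN(\infty)\le2C_0\ve$. This gives \eqref{decay}. Uniqueness and positivity follow from Proposition \ref{prop-loc}.
\end{proof}

\section{Large-time asymptotics}\label{sec8}
We now consider the global solution, for which $\CN\ls\ve$. If $\kappa=0$, then $X(t)$ has a limit of size $O(\ve)$, and we move the origin there. This changes $\ve$ by a bounded factor and does not change $M_\pm$. Thus $X(t)\to0$ in all cases. Lemma \ref{lem-freeze} applies with $\fe_0=C\ve$, and with $\gamma=5/4$ if $\kappa>0$ and $\gamma=1/4$ if $\kappa=0$.

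\begin{lemma}\label{lem-mass}
As $t\to\infty$, $\int_0^\infty\chi u_j\,dx$ tends to $0$ for $j\in\{0,-\}$, and to $M_+$ for $j=+$.
\end{lemma}

\begin{proof}
We have
\[
(\pa_t+c_j\pa_x)(\chi u_j)+\pa_x\lan\chi v_1f^\perp,e_j\ran=\lan\Lambda f,e_j\ran,
\]
and the right side is integrable in $(t,x)$. So the limits exist. Let $j\in\{0,-\}$. We test on $[0,T]$ with $\psi((x-c_jt)/T^{7/8})$, where $\psi\in C_c^\infty$ and $\psi(0)=1$. The data and the right side converge to the limit in question. The term at time $T$ vanishes for large $T$ if $j=-$, and is $O(T^{-1/2+\de+7/16})$ if $j=0$. The flux term is $O(T^{3/4+\de-7/8})$, since $\int w_\perp dx\ls\tau^{-1/4+\de}$. Hence the limit is $0$.

Let $M_+'$ be the limit for $j=+$, and $M_-'$ its mirror counterpart. We have
\[
\lan f,\smu\ran=\frac{u_++u_-}{\sqrt2\,c}-\sqrt{2/5}\,u_0,\qquad\lan f,v_1\smu\ran=\frac{u_+-u_-}{\sqrt2}.
\]
So the excess masses on the two sides tend to $M'_\pm/(\sqrt2\,c)$, and the momentum of the gas tends to $(M_+'-M_-')/\sqrt2$. By \eqref{BC}, the quantities $\iint_{\pm(x-X)>0}(F-\mu)\mp X$ are conserved. If $\kappa=0$, so is $mV+\iint v_1(F-\mu)$. Comparing with \eqref{Mpm} gives $M_\pm'=M_\pm$.
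\end{proof}

Let $\bar p(t)=\int_0^\infty\chi'\lan f,v_1^2\smu\ran dx=O(\ve\tau^{-5/4})$ be the mean excess pressure near the right face.

\begin{lemma}\label{lem-burgers}
Write $M=M_+$. Then $\CE_+(t)=E(M)t^{-1/2}+O(t^{-5/8})$. If $t^{5/4}J_1\bar p\to p_*$ in the mean, then
\[
\CE_+(t)=E(M)t^{-\frac12}+(E_1+o(1))\,t^{-\frac58},\qquad E_1=\sqrt2\,p_*\Big(\frac{c^{1/4}\GE(-\frac18)}{\sqrt\pi\,(8D)^{5/8}}M+O(M^2)\Big).
\]
\end{lemma}

\begin{proof}
Let $a=\lan(\chi f)^{\rm odd},e_+\ran$, which equals $\chi u_+$ for $x>0$ and $-(\chi u_-)(-x)$ for $x<0$. The weights give
\begin{equation}\label{aZ}
\|a(t)\|_2\ls\ve\tau^{-\frac14},\qquad\|a^2-Z\|_1\ls\ve^2\tau^{-1+3\de}.
\end{equation}

\step{Step 1. An integral equation.} Put $h_+(t,x)=h(t,x-ct)$. By (F3) and Plancherel's theorem, if $S$ is bounded in $L^1_xL^2_v\cap L^2_{x,v}$, then
\begin{align*}
\|\lan e^{tB}S,e_+\ran-h_+(t)*\lan S,e_+\ran\|_2&\ls t^{-\frac14}\tau^{-\frac12},\\
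\|\lan e^{tB}S,e_+\ran+\pa_xh_+(t)*\lan S,\phi_+\ran\|_2&\ls t^{-\frac34}\tau^{-\frac12}\qquad\text{if $S$ is microscopic}.
\end{align*}
We apply this to \eqref{split}. With errors of the first type we also replace the data and $\lan(\Lambda f)^{\rm odd},e_+\ran$ by point masses at $0$. These masses are $M_0=\int a(0)\,dx$ and $\sqrt2\,\bar p$. By Lemma \ref{lem-mass}, $M_0+\sqrt2\int_0^\infty\bar p\,ds=\lim\int a\,dx=M$.

The nonlinear source is $O(\ve^2\tau^{-1/2})$ in $L^1\cap L^2$, so the second estimate produces an error $O(\ve^2\tau^{-1/2})$. The terms $u_0^2\Ga_0$ and $S'$ of \eqref{dec} are $O(\ve^2\tau^{-1+3\de})$ in $L^1$, like $a^2-Z$. They contribute $O(\ve^2\tau^{-3/4+3\de})$. The mirror image of $Z$ contributes $O(\ve^2\tau^{-1/2+\de})$ in $L^2$; this follows from \eqref{cd} for $t-s\ge1$, and from the $L^1$ bound for $t-s\le1$.

We now use the variable $z=x-ct$ and put $\CB(a,a')=\beta\int_0^t\pa_zh(t-s)*(aa')(s)\,ds$. By \eqref{coef}, we have shown that in $L^2_z$, for $t\ge1$,
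\[
a=M_0h(t,z)+\sqrt2\int_0^t\bar p(s)\,h(t-s,z+cs)\,ds-\CB(a,a)+O(\ve t^{-\frac12+\de}).
\]
In the integral, the part $s>t/2$ is $O(\ve t^{-1/2})$. So are the errors made by replacing $h(t-s,\cdot)$ with $h(t,\cdot)$ for $s<t/2$, and by then extending the integral to $\infty$. Therefore
\begin{equation}\label{inteq}
a=Mh+\xi-\CB(a,a)+O(\ve t^{-\frac12+\de}),\qquad\xi=\sqrt2\int_0^\infty\bar p(s)\big[h(t,z+cs)-h(t,z)\big]ds.
\end{equation}
For $t\le1$ this is trivially true. The bracket has norm $O(t^{-1/4}\min(1,s/\sqrt t))$, so $\|\xi\|_2\ls\ve t^{-3/8}$.

\step{Step 2. The leading term.} Let $[a]_\gamma=\sup_{t>0}t^\gamma\|a(t)\|_2$. Since $\|\pa_zh(t)\|_2\ls t^{-3/4}$,
\[
[\CB(a,a')]_{\gamma+\gamma'-1/4}\ls[a]_\gamma[a']_{\gamma'}\qquad\text{if }\gamma+\gamma'<1.
\]
The function $\Theta=\Theta_M$ satisfies $\Theta=Mh-\CB(\Theta,\Theta)$ and $[\Theta]_{1/4}\ls|M|\ls\ve$. We subtract this equation from \eqref{inteq} and absorb $\CB(a+\Theta,a-\Theta)$, first on bounded time intervals. This gives $[a-\Theta]_{3/8}\ls\ve$. With \eqref{aZ}, the first assertion follows.

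\step{Step 3. The correction.} In $\xi$ we may replace $\bar p=J_1\bar p+\pa_sJ_1\bar p$ by $J_1\bar p$; an integration by parts shows that the error is $O(t^{-3/4})$. Under the hypothesis on $\bar p$ it follows that
\[
\xi=\sqrt2\,p_*\Xi+o(t^{-\frac38}),\qquad\Xi=\int_0^\infty s^{-\frac54}\big[h(t,z+cs)-h(t,z)\big]ds.
\]
Let $\Theta^1$ be the solution of $\Theta^1=\Xi-2\CB(\Theta,\Theta^1)$ with $[\Theta^1]_{3/8}<\infty$. By uniqueness it has the form $t^{-5/8}\Theta^1(1,z/\sqrt t)$, and $[\Theta^1-\Xi]_{3/8}\ls|M|$. The remainder $r=a-\Theta-\sqrt2\,p_*\Theta^1$ satisfies
\[
r=-\CB(a+\Theta,r)-\sqrt2\,p_*\CB(a-\Theta,\Theta^1)+o(t^{-\frac38}).
\]
The second term on the right is $O(t^{-1/2})$. Hence $\limsup t^{3/8}\|r\|_2$ is finite and at most $C\ve$ times itself, so it is zero. By \eqref{aZ}, the expansion holds with $E_1=2\sqrt2\,p_*\int(\Theta\Theta^1)(1,z)\,dz$. Finally $\Theta=Mh+O(M^2)$, and
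\[
\int(h\,\Xi)(1,z)\,dz=\int_0^\infty s^{-\frac54}\big[h(2,cs)-h(2,0)\big]ds=\frac{c^{1/4}\GE(-\frac18)}{2\sqrt\pi\,(8D)^{5/8}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{law}]
We use $D_0\pa_y^2h_0=\pa_th_0$ and $\int_0^\infty h_0\,y^{-\gamma}dy=(2\sqrt\pi)^{-1}\GE(\frac{1-\gamma}2)(4D_0t)^{-\gamma/2}$. They give
\begin{equation}\label{kint}
-\frac23D_0\int_0^\infty(\pa_y^2h_0)(t,cs)\,s^{-\gamma}ds=\sk_\gamma\,t^{-1-\frac\gamma2},\qquad0<\gamma<1.
\end{equation}
By \eqref{defq} and Lemma \ref{lem-burgers}, it follows that
\[
t^{5/4}\sqrt{2/3}\,D_0\,q_\pm(t)\longrightarrow\sk_{1/2}E(M_\pm).
\]
By \eqref{inc}, the source in \eqref{rep} is $-J_\rho\Lambda(q_+\Psi_++q_-\Psi_-)+O(t^{-4/3})$. Proposition \ref{prop-lin} and \eqref{steady} give
\[
t^{5/4}\kappa J_\rho V\to0,\qquad t^{5/4}J_\rho(\kappa X+2cV)\to\sk_{1/2}\big[E(M_+)-E(M_-)\big].
\]
This holds for every $\rho$, and $\kappa|X-J_\rho X|+|V-J_\rho V|\ls\rho\tau^{-5/4}+e^{-t}$. Letting $\rho\to0$ proves \eqref{law} and completes the proof of Theorem \ref{thm1}.
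\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\ve=|X_0|$ and $U_0=X_0U_1$. We use \eqref{rep} with $\rho=1$ and $\gamma=5/4$, so that its error term is $O(\ve^{4/3}\tau^{-5/3})$.

(i) Since $f_0=0$, \eqref{inc} gives $\Lambda\fin=O(\ve^2\tau^{-5/4})$. By Proposition \ref{prop-lin} and \eqref{XJ},
\[
|X-X_0X_{\rm lin}|\ls\ve^{4/3}\tau^{-3/2}+\ve^2\tau^{-5/4}.
\]
Proposition \ref{prop-32} now gives \eqref{window}.

(ii) We have $M_\pm=\mp\sqrt2\,cX_0$, so $E(M_+)=E(M_-)$. The previous proof also shows that $t^{5/4}J_1g$ converges in the mean to the steady response. On $1\le x\le2$ we have $f=g+\chi\fin+O(\mathfrak r)$. By \eqref{steady} and \eqref{constp},
\[
t^{5/4}J_1\bar p\to p_*=-\sk_{1/2}E(M_+)\qquad\text{in the mean},
\]
and the same holds on the left. Lemma \ref{lem-burgers} applies on both sides, with the coefficients
\[
E_{1,\pm}=\frac{\sqrt2\,\sk_{1/2}\,c^{1/4}|\GE(-\frac18)|}{\pi\,(8D)^{9/8}}M_\pm^3+O(X_0^4).
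\]
The leading terms of $\CE_+$ and $\CE_-$ cancel. Hence \eqref{defq} and \eqref{kint} give
\[
t^{21/16}\sqrt{2/3}\,D_0\,(q_+-q_-)\longrightarrow\sk_{5/8}(E_{1,+}-E_{1,-}).
\]
By \eqref{inc}, the source in \eqref{rep} is
\[
-(J_1q_-)\,\Lambda(\Psi_++\Psi_-)-J_1(q_+-q_-)\,\Lambda\Psi_++O(\tau^{-\frac32+3\de}).
\]
The first term is mirror symmetric, so it does not move the plate. The error is $o(t^{-21/16})$. Proposition \ref{prop-lin} with $\gamma=21/16$ and \eqref{steady} give
\[
t^{21/16}J_1V\to0,\qquad t^{21/16}\kappa J_1X\to\sk_{5/8}(E_{1,+}-E_{1,-}).
\]
Since $M_+^3-M_-^3=-4\sqrt2\,c^3X_0^3$, \eqref{final} follows from \eqref{XJ}.
\end{proof}

\section{Appendix}\label{app}
We prove the local theory used above. As in \cite{CDL}, uniqueness rests on a bound for one spatial derivative together with stability in a weaker norm. Here bounded variation and $L^1$ suffice, because only nearly grazing molecules can return to the plate without a collision.

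\begin{proposition}\label{prop-loc}
There are $\ve_1,T_0>0$ with the following property. Let $F_0\ge0$ and $\sup_x|f_0|_*+|X_0|+|V_0|\le\ve_1/2$. Assume that $\sup_x\lan x\ran^{12}|f_0|_*$ and $\int\TV_xf_0\,dv$ are finite. Then there is a solution on $[0,T_0]$ with $F\ge0$ for which these two quantities stay bounded. Every solution with $|f|_*+|X|+|V|\le\ve_1$ coincides with it. For admissible weights with $C_W$ below a constant prescribed in advance,
\begin{equation}\label{locW}
\|f\|_W+\sup_t\frac{\kappa|X|+|V|}{W(t,0)}\ls\|f_0\|_W+\frac{\kappa|X_0|+|V_0|}{W(0,0)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the set of $V$ on $[0,T_0]$ with $V(0)=V_0$, $|V|\le\ve_1$ and $|\dot V|\le1$. We work on $y=x-X(t)>0$. We fix a large constant $A$ first, and then take $\ve_1$ and $T_0$ small.

\step{Step 1. Prescribed motion.} For $V\in\mathcal V$, start from $f^0=0$ and solve
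\[
\big(\pa_t+(v_1-V)\pa_y+\nu\big)f^{n+1}=S^n:=Kf^n+\Ga(f^n,f^n),
\]
with the inflow value $b^n(t,v)$ given by the right side of \eqref{fbc} for $f^n$. Let $\|\cdot\|$ be the norm $\sup|\cdot|_*$ with an additional factor $A$ on $v_1<-\ve_1$. There is no inflow for these velocities, and $|\ff_+|\ls(A^{-1}+\ve_1^2)\|f\|$. Hence
\[
\|f^{n+1}\|\le C_A\ve_1+C(A^{-1}+\ve_1^2)\|f^n\|+C_A(T_0+\|f^n\|)\|f^n\|.
\]
Differences obey the corresponding bound. So the iteration converges to the unique solution of size $O(\ve_1)$. The same estimate with a weight bounds $\|f\|_W$ by $\|f_0\|_W+\sup|V|/W(t,0)$.

The collision frequency of $F$ is at least $\nu/2$. Let $F^-$ be the negative part of $F$, and $Q_+$ the gain term. Then
\[
(\pa_t+v_1\pa_x+\nu/2)F^-\le Q_+(F^-,|F|)+Q_+(|F|,F^-),
\]
and at the plate $F^-$ is bounded by its own diffuse reflection. The estimate above gives $\|F^-/\smu\|\le\frac12\|F^-/\smu\|$. Thus $F\ge0$.

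\step{Step 2. Bounded variation.} Let $\mathfrak n(v_1)$ be the number of times at which $V=v_1$. By Banach's indicatrix formula, $\int\mathfrak n\,dv_1=\int|\dot V|\,dt\le T_0$. So for almost every $v$, $[0,T_0]$ splits into finitely many intervals of inflow and of outflow. Let $O^n(v)$ be the total variation in time of $f^n(\cdot,0,v)$ over the outflow intervals.

On each interval we use the formula along characteristics. At the start of an inflow interval a jump of size at most $2\sup|f^{n+1}|$ is created. Summing over the intervals, for fixed $v$,
\begin{align*}
\sup_t\TV_yf^{n+1}+\int\nu\TV_yf^{n+1}dt+O^{n+1}
&\ls\TV_yf_0+\mathbf 1_{v_1\ge-\ve_1}\TV_tb^n+(1+\mathfrak n)\sup_{t,y}|f^{n+1}|\\
&\quad+\int\Big(\TV_yS^n+\sup_y\big(|S^n|+\nu|f^{n+1}|\big)\Big)dt.
\end{align*}
The integrand of $\ff_+$ vanishes at the switching times. Hence $\TV_tb^n\ls\mu^{1/4}(1+\int O^ndv)$. By (F1) and (F2), applied to difference quotients,
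\[
\int\TV_yS^ndv\le\int(C+C_A\ve_1\nu)\TV_yf^ndv.
\]
We integrate in $v$ with the weight $\omega_A$ that equals $A$ for $v_1\le\ve_1$ and $1$ otherwise. The left side contains $A\int O^{n+1}dv$, while the inflow term contributes $C(1+A\ve_1)(1+\int O^ndv)$. For large $A$ and $A\ve_1\le1$ we obtain bounds uniform in $n$. In the limit, $\sup_t\int\TV_yf\,dv\le C_1$, with $C_1$ depending on the data but not on $V\in\mathcal V$.

\step{Step 3. Stability and the fixed point.} Let $f,f'$ correspond to $V,V'\in\mathcal V$, and let $d=f-f'$ in the variable $y$. In the sense of measures,
\[
\big(\pa_t+(v_1-V)\pa_y+\nu\big)|d|\le|Kd|+|\Ga(f+f',d)|+|V-V'|\,|\pa_yf'|.
\]
Let $O(t)=\int_{v_1<V}|v_1-V||d(t,0,v)|\,dv$. By \eqref{fbc}, the inflow flux of $\omega_A|d|$ is at most $C(1+A\ve_1)O+C_A|V-V'|$. The outflow flux is $AO$. Integrating with the weight $\omega_A$ and using Gronwall's inequality, we get
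\[
\|d(t)\|_{L^1_{y,v}}+\int_0^tO\,ds\le C_2\int_0^t|V-V'|\,ds,
\]
where $C_2$ depends on $C_1$. Moreover $|P_+-P_+'|\ls O+|V-V'|$.

Define $\mathcal TV(t)=V_0+m^{-1}\int_0^t(-\kappa X+P_--P_+)\,ds$. The integrand is $O(\ve_1)$, so $\mathcal T$ maps $\mathcal V$ into itself. The last estimate and its mirror image give $|\mathcal TV-\mathcal TV'|(t)\le C_3\int_0^t|V-V'|\,ds$. A power of $\mathcal T$ is therefore a contraction in the sup norm, and $\mathcal T$ has exactly one fixed point. Every solution with $|f|_*+|X|+|V|\le\ve_1$ gives such a fixed point, which proves uniqueness. Finally, \eqref{locW} follows from the weighted bound of Step 1 and from \eqref{ODE}.
\end{proof}

\end{document}
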